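# The Goemans–Williamson ratio is tight in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avidor and Zwick (2005) showed that Max-Cut SDP solutions in dimensions two and three can be rounded with a ratio better than the Goemans–Williamson constant. They conjectured the same for every fixed dimension. We disprove the conjecture in every dimension d ≥ 4. The main step is an exact inequality: hemispheres are the maximum cuts of the graph on S³ that joins points at the critical Goemans–Williamson angle.

## 1. Introduction

For a finite graph with nonnegative edge weights, the standard semidefinite relaxation of Max-Cut is

$$\mathrm{SDP}=\max_{|v_i|=1}\sum_{ij}w_{ij}\frac{1-\langle v_i,v_j\rangle}{2}.$$

Goemans and Williamson [GW] proved MaxCut ≥ α_GW · SDP, where

$$\alpha_{GW}=\min_{0<\vartheta\le\pi}\frac{2\vartheta}{\pi(1-\cos\vartheta)}=0.878567\ldots$$

Let θ = 2.33112237… be the minimizer. Let α_d be the infimum of MaxCut/SDP over graphs that have an optimal SDP solution in ℝ^d. No rounding procedure for d-dimensional solutions can guarantee a ratio above α_d.

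**Previous results.**

- Feige and Schechtman [FS] showed that the integrality ratio is α_GW, using spheres whose dimension tends to infinity.
- Goemans showed α₂ = 32/(25+5√5); see [AZ].
- Avidor and Zwick [AZ] obtained a ratio of about 0.8818 in dimension three. They conjectured that α_GW can be beaten in every fixed dimension.
- De Oliveira Filho and Vallentin [OV] characterized α_d by a convex program and used it to compute numerical bounds.
- Chang, Ghoshal and Lee [CGL] obtained the ratio α_GW + 2^{−O(d)} for solutions that also satisfy the triangle inequalities. For the standard relaxation, which the conjecture concerns, even d = 4 was open [CGL, W+].

**New results.** Let (x,y) be a uniformly random pair of points of S³ ⊂ ℝ⁴ at angle θ. For measurable f: S³ → [−1,1], put cut(f) = E[1−f(x)f(y)]/2. A hemisphere function H(x) = sgn⟨x,e⟩ has cut(H) = θ/π.

**Theorem 1.** For every measurable f: S³ → [−1,1] there is a hemisphere function H such that

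$$\mathrm{cut}(f)\le\frac\theta\pi-10^{-4}\Big(\tfrac12\,\mathbb E|f-H|\Big)^2.$$

**Theorem 2.** α_d = α_GW for every d ≥ 4.

Together with [AZ], this shows that the Goemans–Williamson ratio can be beaten in dimension d exactly when d ≤ 3. It also shows that the triangle inequalities cannot be dropped from [CGL].

**Method.** The starting idea comes from the work of Buhai, Ghoshal, Huang, Kothari, Lee, Makarychev and Makarychev [B+] on bounded-degree graphs. Their hardness proof compares a near-optimal cut with a nearby halfspace and examines only the symmetric difference. Their algorithm splits the effect of modifying a hyperplane cut into a linear one-endpoint term and a quadratic two-endpoint term, and bounds the second by the first.

We apply that split to the symmetric difference with a hemisphere. Here the linear term is a loss, and we prove that it dominates the quadratic term. To do so we place one explicit quadratic form between them. One comparison holds on each meridian, and the other in each spherical harmonic of the longitude.

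Every numerical bound below is an evaluation of an explicit elementary expression, rounded in the safe direction.

## 2. Reduction to two one-dimensional inequalities

Put

$$\rho=-\cos\theta=0.6891577\ldots,\qquad \sigma=\sin\theta=0.7246113\ldots,\qquad \kappa=\rho/\sigma=0.95107\ldots$$

Let φ = π−θ, and fix

$$m=10/3,\qquad c=9/2,\qquad \beta=0.54,\qquad \gamma=0.36.$$

Throughout, t ∈ I = (−π/2, π/2) is a latitude and s = sin t. Define

$$v(t)=\min(2\rho|\tan t|,\,2\sigma),\qquad w(t)=\frac{s^2}{\beta+\gamma s^2}.$$

Let G be the Green function of −d²/dt² + m² on I with Dirichlet boundary conditions. The intermediate form is

$$Q(F)=c\iint G(t,t')F(t)F(t')\,dt\,dt'+\int wF^2\,dt,\qquad F\in L^2(I).$$

**Lemma A.** If χ: I → [0,1] is measurable and F(t) = sgn(t) χ(t) cos t, then

$$Q(F)\le\int (v-0.02|s|)\,\chi\cos^2t\,dt.$$

For an integer l ≥ 0 put L = l(l+1). For N ≥ l+1, let e_N be the L²(I)-normalization of cos^{l+1}(t) C^{(l+1)}_{N−l−1}(s), where C denotes a Gegenbauer polynomial. These functions form an orthonormal basis of L²(I). The Gegenbauer differential equation and recurrence read

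$$-e_N''+L\sec^2t\;e_N=N^2e_N,\qquad s\,e_N=r_Ne_{N+1}+r_{N-1}e_{N-1},\qquad r_N=\tfrac12\sqrt{1-\tfrac{L}{N(N+1)}},\tag{1}$$

where the term containing e_l is omitted.

Put P_N = −2 sin Nθ for N ≠ 2. Put P₂ = 1.6 if l = 0, and P₂ = 0 if l = 1.

**Lemma B.** For every l ≥ 0 and every F = Σ F_N e_N in L²(I),

$$\sum_{N\ge l+1}\frac{P_N}{N}F_N^2\le Q(F).$$

**Proof of Theorem 1 from the lemmas.** Let Tf(x) = E[f(y) | x] and V(f) = −⟨f,Tf⟩, so that cut(f) = (1+V(f))/2. By the Funk–Hecke formula, T acts on spherical harmonics of degree N−1 as multiplication by sin(Nθ)/(Nσ).

The eigenvalue of −T is therefore ρ for N = 2. It is negative for N = 1, 3, 4, 6, less than 0.2181 for N = 5, and at most 1/(7σ) < 0.2 for N ≥ 7.

Choose a unit vector e with E[f(x)x] = λe and λ ≥ 0. Write x = (sin t)e + (cos t)ω with ω ∈ S². The uniform measure is then (2/π)cos²t dt dω. Let H = sgn t and

$$\eta=(H-f)/2=\mathrm{sgn}(t)\,\chi,\qquad 0\le\chi\le1,\qquad \delta=\mathbb E[\chi|s|].$$

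Since E[H(x)x] = (4/(3π))e, we have E[η(x)x] = δe and λ = 4/(3π) − 2δ. We claim that

$$V(H)-V(f)\ge0.0007\,\delta.\tag{2}$$

If δ ≥ 0.0248, then λ ≤ 0.37482, and

$$V(f)\le0.2181+(\rho-0.2181)\,4\lambda^2<0.4829.$$

Since V(H) = 2θ/π − 1 > 0.4840 and δ ≤ 1, (2) follows.

Now let δ < 0.0248. Given x, the coordinate ⟨y,e⟩ is uniform on the interval with centre −ρ sin t and half-length σ cos t. Hence −2σTH = sgn(t)v(t). Expanding f = H−2η gives

$$\frac\sigma2\big(V(H)-V(f)\big)=\mathbb E[v\chi]-2\sigma V(\eta).\tag{3}$$

Expand η cos t = Σ F^{lj}(t)Y_{lj}(ω) in real orthonormal spherical harmonics on S². The function e_N(t)Y_{lj}(ω)/cos t is a spherical harmonic of degree N−1 on S³. The degree-one part of η is 4δs. It lies in the component l = 0 and has squared norm 4δ².

Since −sin 2θ − 0.8 < 0.19875, Lemma B gives

$$2\sigma V(\eta)\le0.795\,\delta^2+\frac2\pi\sum_{l,j}Q(F^{lj}).$$

The form Q does not depend on l. By Parseval's identity in ω, the sum therefore equals E_ω Q(η(·,ω) cos t). Lemma A now gives

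$$2\sigma V(\eta)\le0.795\,\delta^2+\mathbb E[v\chi]-0.02\,\delta\le\mathbb E[v\chi]-0.00028\,\delta.$$

With (3), this proves (2).

Finally, |s| has density at most 4/π, so δ ≥ (π/8)(Eχ)². Since χ = |f−H|/2, Theorem 1 follows. ∎

## 3. Proof of Lemma A

For t′ ≤ t, write r = π/2−t and r′ = π/2−t′. Then

$$0\le G(t,t')=\frac{\sinh(mr)\sinh(m(\pi-r'))}{m\sinh m\pi}\le\frac{e^{-mr'}\sinh mr}{m}\le\frac{e^{-m(t-t')}}{2m}.$$

Pairs of opposite sign contribute nonpositively to Q(F). By symmetry it suffices to treat 0 < t′ < t < π/2.

We bound χ(t)χ(t′) by χ(t) if t′ ≤ φ, and by χ(t′) otherwise. This bounds Q(F) by a linear functional of χ. We show that the resulting coefficient of χ(t)cos²t is at most v − 0.02s.

**Latitudes 0 < t ≤ φ.** Here v = 2ρ tan t. The coefficient is at most j(t)/cos t + w, where

$$j(t)=1.35\int_0^te^{-m(t-t')}\cos t'\,dt'.$$

Since 2ρ − 0.02 > 1.358, it suffices to prove j ≤ g, where g = 1.358s − w cos t. We have j(0) = g(0) = 0 and j′ + mj = 1.35 cos t. So it suffices to prove g′ + mg ≥ 1.35 cos t.

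Put D = β+γs². After division by s, this inequality follows from

$$(4.526+0.008\cot t)D^2\ge1.08\cos^2t+(ms\cos t-s^2)D.$$

Use cot t ≥ 1/s − s ≥ 7 − 14s on the left, and cos t ≤ 1 − s²/2 in the last term. The left side minus the right side is then at least

$$0.256-1.833s+3.401s^2-0.344s^3+0.953s^4\ \ge\ 0.256-1.833s+3.369s^2.$$

The last quadratic has negative discriminant, so it is positive.

**Latitudes t > φ.** Here v = 2σ > 1.449 and 0 < r < r₀ := π/2−φ. The partners t′ ≤ φ contribute at most 0.0495 sinh(mr)/sin r, because

$$\frac{2c}m\int_{r_0}^{\pi/2}e^{-mr'}\sin r'\,dr'=\frac{2c}{m^2+1}\Big[e^{-mr_0}\Big(\rho+\frac\sigma m\Big)-e^{-m\pi/2}\Big]<0.0495.$$

The partners closer to the pole contribute at most

$$J(r)=\frac{2c}m\int_0^re^{-mr}\sinh(m(r-u))\frac{\sin(r-u)}{\sin r}\,du=\frac{c}{m^2+1}\Big[1+e^{-2mr}-(1-e^{-2mr})\frac{\cot r}m\Big].$$

The integrand is nonnegative and increases with r, so J is increasing.

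Put p = sin²r ∈ [0, 0.475]. Since s ≤ 1−p/2, it suffices to show J + ψ ≤ 1.449, where

$$\psi=0.0495\,\frac{\sinh mr}{\sin r}+\frac{1-p}{0.9-0.36p}+0.02\Big(1-\frac p2\Big).$$

The function ψ is convex in p. Indeed, the series

$$\frac{\sinh mr}{m\sin r}=1+\frac{m^2+1}{3!}p+\frac{(m^2+1)(m^2+9)}{5!}p^2+\frac{(m^2+1)(m^2+9)(m^2+25)}{7!}p^3+\cdots$$

has positive coefficients, so the first term of ψ has second derivative at least 0.66+1.7p. The second term has second derivative −0.3888/(0.9−0.36p)³, which is at least −0.54−p on this range.

We have the following upper bounds.

| r | 0 | 0.35 | 0.5 | 0.6 | 0.68 | r₀ |
|---|---|---|---|---|---|---|
| J | 0 | 0.132 | 0.189 | 0.219 | 0.240 | 0.258 |
| ψ | 1.297 | 1.258 | 1.224 | 1.203 | 1.190 | 1.186 |

On each subinterval, bound J by its value at the right endpoint and ψ by its larger endpoint value. This gives J+ψ ≤ 1.448. ∎

## 4. Proof of Lemma B

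### 4.1 Reduction to a tridiagonal form

Fix l and define

$$M_N=\frac{cN}{N^2-L+m^2},\qquad X_N=P_N-M_N,\qquad \Phi_N=\frac{X_N}{1-\gamma X_N/N}.$$

The last denominator is positive because X_N ≤ 2.

For a finite sum Z = Σ Z_N e_N, (1) gives ∫(Z′²+m²Z²) ≤ Σ(N²−L+m²)Z_N². Also ⟨F,GF⟩ ≥ 2⟨F,Z⟩ − ∫(Z′²+m²Z²). Optimizing over Z yields

$$c\langle F,GF\rangle\ge\sum (M_N/N)F_N^2.$$

It remains to show that Σ(X_N/N)F_N² ≤ ∫wF².

Split F = Z+W, where now Z = βF/(β+γs²). Then

$$\int wF^2=\|sZ\|^2/\beta+\|W\|^2/\gamma.$$

For any real k < 1/γ, completing the square gives

$$k(Z_N+W_N)^2\le\frac{k}{1-\gamma k}Z_N^2+\frac{W_N^2}\gamma.$$

Take k = X_N/N. Write Z_N = √N g_N and x_K = K − L/K. By the recurrence in (1), it suffices to prove

$$\sum_{N\ge l+1}\Phi_Ng_N^2\le\sum_{K\ge l+1}\Lambda_K,\qquad \Lambda_K=\frac{\big(\sqrt{x_K-1}\,g_{K-1}+\sqrt{x_K+1}\,g_{K+1}\big)^2}{4\beta}.$$

Here x_{l+1} = 1, so g_l does not occur.

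Call (a_K,b_K) *admissible* if Λ_K ≥ a_K g²_{K−1} − b_K g²_{K+1} for all g. Put b_l = 0. It suffices to find a bounded sequence of admissible pairs with

$$\Phi_N+b_{N-1}\le a_{N+1}\qquad\text{for all }N\ge l+1.\tag{4}$$

We use three kinds of admissible pair. Write x = x_K.

1. For K = l+1, take a = 0 and b = −1/(2β) < −0.925.
2. For any a < (x−1)/(4β), take b = (x+1)a/(x−1−4βa). The difference of the two quadratic forms has a positive diagonal entry and determinant zero.
3. For any real τ, take a = (x−1)τ − 2βxτ² and b = (x+1)τ + 2βxτ².

To check the third kind, write Λ_K = (A+B)²/(4β), where A and B are the two summands. Then Λ_K ≥ τ(A²−B²) − βτ²(A−B)². By Cauchy–Schwarz, (A−B)² ≤ 2x(g²_{K−1}+g²_{K+1}).

For K ≥ max(12, l+2) we use the third kind, with

$$\tau_K=\frac{x_K\cos K\theta-\kappa\sin K\theta}{\sigma(x_K^2+4)}.$$

These pairs are bounded. The only exceptions to this choice are K = 12, 14, 16, 18 when l = 4. Those pairs, and the pairs with l+2 ≤ K ≤ 11, are specified in §4.3.

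### 4.2 Condition (4) for N ≥ 13

This subsection covers all N ≥ 13, except N = 13, 15, 17, 19 when l = 4. Put

$$i=N-l-1,\quad C=\cos N\theta,\quad S=\sin N\theta,\quad y=x_{N-1},\quad z=x_{N+1},$$

and let D_y = y²+4 and D_z = z²+4. The addition formulas give

$$\tau_{N-1}=\frac{-\kappa(y-1)C+(y+\kappa^2)S}{D_y},\qquad \tau_{N+1}=\frac{-\kappa(z+1)C-(z-\kappa^2)S}{D_z}.$$

For i ≥ 2 it follows that

$$a_{N+1}-b_{N-1}=-2S-E_1C+E_2S-q,$$

where

$$E_1=\kappa\Big(\frac{z^2-1}{D_z}-\frac{y^2-1}{D_y}\Big),\qquad E_2=2-\frac{(z-1)(z-\kappa^2)}{D_z}-\frac{(y+1)(y+\kappa^2)}{D_y},$$

$$q=2\beta\big(y\tau_{N-1}^2+z\tau_{N+1}^2\big).$$

For i = 0 and i = 1, omit all terms involving y. For i = 1 the difference a_{N+1} − b_{N−1} also contains the term +1/(2β). In all cases E₁ ≥ 0.

Write S⁺ = max(S,0). For any μ with 1.53/N ≤ μ ≤ M_N we have

$$\Phi_N\le-2S-\mu+\frac\gamma N\big(4S^2+4\mu S^++\mu^2\big).$$

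To see this, put X = −2S−μ and ε = γ/N. By monotonicity, Φ_N ≤ X + εX²/(1−εX). If X ≤ 0, drop the denominator. If X > 0, then εX²/(1−εX) ≤ 4ε/(1−2ε) ≤ μ. Hence X/(1−εX) ≤ X+μ = 2|S|, and so X²/(1−εX) ≤ 4S².

Thus (4) follows from

$$R:=q+E_1|C|-E_2S+\frac\gamma N\big(4S^2+4\mu S^++\mu^2\big)\ \le\ \mu+0.925\cdot\mathbf 1_{i=1}.\tag{5}$$

We prove (5) for every (C,S) on the unit circle.

**The case i ≥ 4.** Take μ = M_N, which exceeds 4/N. Put

$$x=\frac{y+z}2,\qquad h=\frac{z-y}2=1+\frac{L}{N^2-1}\in[1,2),\qquad \xi=2-h.$$

Then x = Nξ and x_N = x+(h−1)/N. Since l ≤ N−5, we have x ≥ N(9N−21)/(N²−1) ≥ 7.4. We bound the terms of (5) in turn.

*(a)* The identity xμ = c/(1+(m²+h−1)/(Nx)) gives

$$4.5-4.2/x\le x\mu\le4.5.$$

*(b)* We have D_yD_z = x⁴+(8−2h²)x²+(h²+4)², which lies between x⁴ and x²(x²+8). Since E₁ = 20κhx/(D_yD_z), we get xE₁ ≤ 0.35h.

*(c)* Put A₁ = 8−2κ² and A₂ = 2+2κ². Then

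$$E_2=\frac{(A_1-A_2h)x^2+(A_1+A_2h)(h^2+4)}{D_yD_z}.$$

The second summand of the numerator is at least 50. By convexity in h it is at most 110.5 − 60.4ξ. Using (b) and x ≥ 7.4, we obtain

$$3.8\xi-1.43\le x^2E_2\le2.71\xi+0.6.$$

Treating the two signs of S separately, and using ξ/x = 1/N ≤ 1/13, gives

$$x\Big(-E_2S+\frac{4\gamma\mu}NS^+\Big)\le\frac{2.71\xi+1.43}{x}\le0.209+\frac{1.43}x.$$

Also xγμ²/N ≤ 0.561/x.

*(d)* We can write τ_K as an amplitude times cos(Kθ+arctan(κ/x_K)). The squared amplitude is

$$\frac{x_K^2+\kappa^2}{\sigma^2(x_K^2+4)^2}\le\frac1{\sigma^2(x_K^2+7)}.$$

Now use cos²a+cos²b ≤ 1+|cos(a−b)|, the bound |cos 2θ| < 0.0502, and z/(z²+7) ≤ y/(y²+7). They give

$$q\le2.057\,\frac y{y^2+7}\Big(1.0502+\kappa\Big(\frac1y-\frac1z\Big)\Big).$$

Here xy/(y²+7) = 1+(hy−7)/(y²+7) ≤ 1+h²/28, and κ(1/y−1/z) ≤ 0.0375h. By convexity in h,

$$xq\le2.057\,(1+h^2/28)(1.0502+0.0375h)\le2.65-0.33\xi.$$

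Adding (a)–(d), we see that (5) holds if

$$2.859-0.33\xi+\max_{C^2+S^2=1}\big(1.44\xi S^2+0.35(2-\xi)|C|\big)+6.2\min\Big(\frac1{7.4},\frac1{13\xi}\Big)\le4.5.$$

The left side is convex in ξ on each of [0, 7.4/13] and [7.4/13, 1]. At ξ = 0, 7.4/13 and 1 it is less than 4.40, 4.41 and 4.47 respectively. This proves (5) for i ≥ 4.

**The cases i ≤ 3.** We have x_N = 2i+1 − i(i+1)/N. This formula and its analogues for N±1 give the intervals below, and show that each listed μ is at most M_N.

| i | y | z | μ |
|---|---|---|---|
| 0 | omitted | [20/7, 3] | 2.42 |
| 1 | omitted | [32/7, 5] | 1.21 |
| 2 | [17/6, 3] | [43/7, 7] | 0.83 |
| 3 | [9/2, 5] | [53/7, 9] | 0.64 |

Write q = q₁C²+q₂S²+2q₃CS, where

$$q_1=2\beta\kappa^2\Big[\frac{y(y-1)^2}{D_y^2}+\frac{z(z+1)^2}{D_z^2}\Big],\qquad q_2=2\beta\Big[\frac{y(y+\kappa^2)^2}{D_y^2}+\frac{z(z-\kappa^2)^2}{D_z^2}\Big],$$

$$q_3=2\beta\kappa\Big[\frac{z(z+1)(z-\kappa^2)}{D_z^2}-\frac{y(y-1)(y+\kappa^2)}{D_y^2}\Big].$$

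On these intervals E₂ ≥ 0. Put

$$U_1=q_1+|q_3|,\qquad U_2=q_2+|q_3|+4\gamma/13,\qquad E=\max(E_2,\,4\gamma\mu/13).$$

Then R ≤ U₁C²+U₂S²+E₁|C|+E|S|+γμ²/13. For any ν > max(U₁,U₂), completing squares gives

$$R\le\nu+\frac{E_1^2}{4(\nu-U_1)}+\frac{E^2}{4(\nu-U_2)}+\frac{\gamma\mu^2}{13}.$$

Bounding the y-term and the z-term separately on their intervals gives the following upper bounds. The column ν records our choice of ν.

| i | q₁ | q₂ | abs(q₃) | E₁ | E | ν | R |
|---|---|---|---|---|---|---|---|
| 0 | 0.281 | 0.085 | 0.153 | 0.59 | 1.71 | 1.26 | 2.34 |
| 1 | 0.224 | 0.108 | 0.155 | 0.79 | 1.48 | 1.22 | 2.10 |
| 2 | 0.246 | 0.401 | 0.018 | 0.31 | 0.17 | 0.62 | 0.79 |
| 3 | 0.238 | 0.339 | 0.046 | 0.15 | 0.08 | 0.54 | 0.62 |

The right sides of (5) are 2.42, 2.135, 0.83 and 0.64, so (5) holds in all four cases.

### 4.3 The remaining cases of (4)

**Two uniform bounds.** Consider the pairs of the third kind at K = 12 and K = 13. Here x = x_K ≥ 2.

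At K = 12 we have |τ₁₂| ≤ 1.319(x+0.3)/(x²+4). Since (x+0.3)² ≤ 1.0225(x²+4), this gives

$$a_{12}\ge-\frac{1.319x^2+x}{x^2+4}\ge-1.37.$$

At K = 13 we have 0 < τ₁₃ ≤ (0.613x+1.177)/(x²+4). Hence 2βxτ₁₃ < 1 ≤ x−1, and so a₁₃ ≥ 0.

**The remaining pairs.** These are all of the second kind, with the following values:

- for l = 0: a₃ = 0.305 and a₅ = 0.11;
- for l ≤ 2: a₄ = −1.5;
- for l ≤ 3: a₈ = 0.65 and a₁₀ = −0.5;
- for l ≤ 5: a₇ = −2;
- for l ≤ 7: a₉ = −1.35 and a₁₁ = 0.45;
- for l = 4: a₆, a₈, …, a₁₈ as in the next table;
- for every other K with l+2 ≤ K ≤ 11: a_K = 0, and so b_K = 0.

Each choice satisfies 4βa_K < x_K−1.

For l = 4 and odd N ≤ 19, the following table proves (4).

| N | Φ_N ≤ | b_{N−1} ≤ | a_{N+1} |
|---|---|---|---|
| 5 | 0.1859 | 0 | 0.186 |
| 7 | 0.3671 | 0.5392 | 0.907 |
| 9 | −2.0696 | 2.3203 | 0.252 |
| 11 | −1.3543 | 0.3514 | −1 |
| 13 | 1.4860 | −0.9860 | 0.505 |
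| 15 | 0.4894 | 0.6540 | 1.15 |
| 17 | −2.0522 | 1.6078 | −0.44 |
| 19 | −0.8375 | −0.4674 | ≥ −1.26 |

The last entry comes from the pair of the third kind, with x₂₀ = 19 and τ₂₀ = −0.0647….

The next table covers every other case with N ≤ 12. For N ≠ 2, Φ_N decreases with l. For fixed a_K, a coefficient b_K of the second kind is monotone in x_K and has the sign of a_K. So each nonzero bound needs to be evaluated only at the ends of its range of l.

| N | l | Φ_N ≤ | b_{N−1} ≤ | a_{N+1} ≥ |
|---|---|---|---|---|
| 1 | 0 | 0 | 0 | 0 |
| 2 | 0 | 1.227 | −0.925 | 0.305 |
| 2 | 1 | 0 | 0 | 0 |
| 3 | 0–2 | −1.596 | 0 | −1.5 |
| 4 | 0 | −0.801 | 0.910 | 0.11 |
| 4 | 1–3 | 0 | 0 | 0 |
| 5 | 0–2 | 1.028 | −1.107 | 0 |
| 5 | 3 | 0.679 | −0.925 | 0 |
| 6 | 0–5 | −2.211 | 0.176 | −2 |
| 7 | 0–3 | 0.643 | 0 | 0.65 |
| 7 | 5 | 0.101 | −0.925 | 0 |
| 7 | 6 | 0 | 0 | 0 |
| 8 | 0–4 | 0 | −1.378 | −1.35 |
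| 8 | 5 | −0.392 | −1.231 | −1.35 |
| 8 | 6 | −0.668 | −0.925 | −1.35 |
| 8 | 7 | −1.392 | 0 | −1.35 |
| 9 | 0–3 | −1.966 | 1.191 | −0.5 |
| 9 | 5–8 | 0 | 0 | 0 |
| 10 | 0–5 | 1.623 | −1.186 | 0.45 |
| 10 | 6–7 | 1.349 | −1.086 | 0.45 |
| 10 | 8 | 0.810 | −0.925 | 0 |
| 10 | 9 | 0 | 0 | 0 |
| 11 | 0–3 | −1.293 | −0.5 | −1.37 |
| 11 | 5–10 | −1.393 | 0 | −1.37 |
| 12 | 0–11 | −0.914 | 0.790 | 0 |

In every row the third and fourth entries sum to at most the fifth. Hence (4) holds for all N and l. This proves Lemma B and completes the proof of Theorem 1. ∎

## 5. Finite graphs: proof of Theorem 2

We discretize the sphere so that the four-dimensional SDP solution is exactly optimal. Fix 0 < ε < 0.2.

**A polynomial kernel.** Let T_ϑ be the averaging operator at angle ϑ. Its eigenvalues sin(Nϑ)/(N sin ϑ) are continuous at ϑ = θ, uniformly in N. Thus T_ϑ → T in operator norm as ϑ → θ.

Let p(u) be proportional to (1−u)(4−(u+ρ)²)^k, normalized so that E p(⟨x,x′⟩) = 1 for independent uniform x, x′ ∈ S³. Then p ≥ 0 on [−1,1] and p(1) = 0. The integral operator T_p with kernel p(⟨x,x′⟩) is an average of the operators T_ϑ. The averaging measure concentrates at θ as k → ∞, so we may fix k with ‖T_p−T‖ ≤ ε.

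Let −ρ′ be the eigenvalue of T_p on linear functions. Then |ρ′−ρ| ≤ ε. All other eigenvalues are at least −0.2181−ε, so −ρ′ is the least eigenvalue.

**The graph.** By Seymour and Zaslavsky [SZ], for every integer D there is a spherical D-design. This is a finite set v₁,…,v_n ∈ S³ on which every polynomial of degree at most D has the same average as on S³. Take D ≥ 2 deg p, and give the ordered pair (i,j) the weight

$$w_{ij}=p(\langle v_i,v_j\rangle)/n^2.$$

These weights are nonnegative and symmetric, vanish on the diagonal, and sum to 1.

**Its SDP value.** Spherical harmonics of degree at most deg p remain orthonormal on the design. Hence the matrix (n w_ij) has the same nonzero eigenvalues as T_p, and the four coordinate functions are eigenvectors for −ρ′.

It follows that all unit vectors u_i, in any dimension, satisfy Σ w_ij⟨u_i,u_j⟩ ≥ −ρ′, with equality for u_i = v_i. So (v_i) is an optimal SDP solution in ℝ⁴, of value (1+ρ′)/2.

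**Its maximum cut.** As D → ∞, the uniform measures on the designs converge weakly to the uniform measure on S³. By compactness they also converge in transportation distance. For large D we can therefore couple a uniform point x with a uniform index ι so that

$$2\,\max_{[-1,1]}|p'|\cdot\mathbb E|x-v_\iota|\le\varepsilon.$$

Given a cut ζ ∈ {±1}^n, put f(x) = E[ζ_ι | x]. Taking two independent copies of the coupling gives

$$\sum_{i,j}w_{ij}\zeta_i\zeta_j\ge\langle f,T_pf\rangle-\varepsilon\ge\langle f,Tf\rangle-2\varepsilon.$$

By Theorem 1, the cut has weight at most θ/π+ε. Therefore

$$\alpha_4\le\frac{\theta/\pi+\varepsilon}{(1+\rho-\varepsilon)/2}.$$

Letting ε → 0 gives α₄ ≤ α_GW. Since α_GW ≤ α_d ≤ α₄ for every d ≥ 4, Theorem 2 follows. ∎
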